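# Evolutionary Search below the Treewidth Bound in Chimera Topologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ising spin glasses on Chimera graphs are a standard benchmark for quantum and classical optimizers. Evolutionary algorithms (EAs) have been applied to them without guarantees. The best proved running time for an $L\times L$ array of cells has been $16^L\,\mathrm{poly}(L)$, obtained by dynamic programming. We give a population algorithm that learns building blocks from locally optimized solutions, recombines them optimally, and returns a ground state of every instance. With high probability it runs in time $O(12.3^L)$ for random couplings from the Sidon set $\{\pm5,\pm6,\pm7\}$, and in time $O(6.25^L)$ for random $\pm1$ couplings. For larger cells, the exponent becomes a vanishing fraction of the treewidth.

## 1 Introduction

Several generations of D-Wave quantum annealers minimize Ising energies on the Chimera graph. Judging such machines requires knowing how fast a classical computer can solve the same problems. The usual test instances have random couplings, either $\pm1$ or drawn from a Sidon set [1].

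Santana, Zhu and Katzgraber [2] brought EAs to this setting. Their best method, a hybrid genetic algorithm with one-point crossover, solved 991 of 1000 Sidon instances at least once. Information about the topology did not raise their success rates. Exact methods do use the topology, but their proved cost is governed by its treewidth, which is $4L$.

We show that an algorithm which uses both the topology and the couplings can always succeed, while being exponentially faster than the treewidth bound on typical instances. Write $C(L,t)$ for the Chimera graph with $K_{t,t}$ cells. The hardware has $t=4$.

**Theorem 1.** *Algorithm 1 returns a ground state for every choice of couplings on $C(L,t)$. Suppose the couplings are independent and uniform on a set $U$. For fixed $t$, the following running times hold with probability $1-e^{-\Omega(L^{2/3})}$ as $L\to\infty$.*

| | Cells | $U$ | Dynamic programming | Algorithm 1 |
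|---|---|---|---|---|
| (a) | $t=4$ | $\{\pm5,\pm6,\pm7\}$ | $16^L\,\mathrm{poly}(L)$ | $O(12.3^L)$ |
| (b) | $t=4$ | $\{\pm1\}$ | $16^L\,\mathrm{poly}(L)$ | $O(6.25^L)$ |
| (c) | any $t\ge2$ | either set | $2^{tL}\,\mathrm{poly}(L)$ | $2^{O(t^{11/12}\log t)L}$ |

*The constant in the exponent of (c) is absolute.*

Section 2 defines the model and Section 3 reviews earlier work. Section 4 describes the algorithm and proves it correct. Section 5 proves the running times and compares them with those of hybrid EAs. Section 6 concludes.

## 2 Background

### 2.1 Ising model

A configuration assigns $\sigma_i=\pm1$ to each vertex. As in [2], there are no external fields. We maximize the fitness
$$f(\sigma)=-H(\sigma)=\sum_{\langle i,j\rangle}J_{ij}\sigma_i\sigma_j ,$$
and a maximizer is a ground state. An edge is *broken* if its term is negative.

A *gauge transformation* negates a spin together with its incident couplings, and preserves fitness. Such transformations can make all couplings on a family of disjoint paths positive. For independent symmetric couplings, this leaves the joint law of the other couplings unchanged.

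We will eliminate spins along paths by the identity
$$\max_{y=\pm1}(zy+Kyy')=\max(|z|,K)+y'\,\mathrm{sgn}(z)\min(|z|,K),\tag{1}$$
valid for $K>0$ and $y'=\pm1$.

### 2.2 Chimera graphs

The graph $C(L,t)$ is an $L\times L$ array of cells. A cell has $t$ *horizontal* and $t$ *vertical* spins, joined by the $t^2$ *inner* edges of $K_{t,t}$. Each horizontal spin is also joined to its counterparts in the cells to the left and right. Each vertical spin is joined to its counterparts above and below. The edges between cells thus form disjoint horizontal and vertical paths, which we call *wires*.

## 3 Related work

### 3.1 EA approaches

Besides [2], genetic search on Chimera graphs has been combined with quantum annealing [3]. Both studies are empirical. Our recombination stage uses a known principle: selection within suitable niches carries out dynamic programming [4]. Dynastic potential crossover [5] likewise uses dynamic programming to find the best offspring.

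### 3.2 Exact solvers

Selby [6] solves Chimera instances by dynamic programming over separators of $4L$ spins. Tropical tensor networks work with a state of the same dimension $16^L$ [7]. Branch-and-cut [8] and tensor networks with branch-and-bound [9] extend the practical reach of exact methods. To our knowledge, no base below 16 has been proved for either ensemble in Theorem 1.

### 3.3 Exploiting the problem structure

The closest work is the patch reduction of Zintchenko, Hastings and Troyer [10]. They optimize a patch under every boundary condition and discard configurations that are never needed. Our learning stage starts from their idea. They report numerical evidence of polynomial median time in two dimensions, without a proof.

The stability test of Section 5.3 is a form of dead-end elimination [11]. Section 5.4 uses Lindeberg's replacement method, as in universality proofs for spin glasses [12]. Our contribution is to prove that an exponentially small fraction of the separator states suffices, and to organize the search so that this saving carries over to the running time.

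## 4 Evolutionary optimization approach

### 4.1 Building blocks

Put $m=\lceil L^{2/3}\rceil$ and $r=\lceil L^{1/3}\rceil$. Divide the rows of cells into $P$ *bands* with heights in $[m,2m)$, and the columns into *groups* with widths in $[r,2r)$. A band and a group intersect in a *window* $W$, whose height and width we denote by $h$ and $w$. There are at most $L$ windows.

A *boundary condition* fixes the outside spins adjacent to $W$. An *optimal filling* is a best assignment to $W$ under that condition. A *block* $(b,\xi)$ consists of a column $b$ of $W$ and an assignment $\xi$ to its $th$ horizontal spins.

A set of blocks is *sufficient* if, for every boundary condition, some optimal filling agrees with one of its blocks. Let $\kappa(W)$ be the least size of a sufficient set. The column is allowed to depend on the boundary condition, which will be essential for Sidon couplings.

### 4.2 The algorithm

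**Algorithm 1**

1. For every window, boundary condition and block, determine whether the block occurs in an optimal filling.
2. For every window, build a sufficient set $S_W$ by repeatedly adding the block that serves the most boundary conditions not yet served.
3. Give each window one *gene*. Its value consists of a block from $S_W$ and an assignment to the vertical spins in the last row of $W$. Order the genes group by group, and from top to bottom within each group.
4. Start with a population containing only the empty chromosome. For each gene in turn:
   - Extend every individual by every value of that gene.
   - Among offspring that agree on their last $P+1$ genes, keep one of highest score.
5. Complete the best final chromosome optimally and return it.

The score is defined in the next proof. The algorithm is deterministic and reads the couplings, but needs no knowledge of their distribution.

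### 4.3 Efficient recombination

**Lemma 2.** *Algorithm 1 returns a ground state. If $\kappa(W)\le c^h$ for every window, it takes $2^{O(tL^{2/3})}c^L$ operations.*

*Proof.* Start from any ground state and visit the windows in turn. Replace the contents of each by an optimal filling that agrees with a block of $S_W$. This preserves fitness and does not alter other windows. Hence some ground state agrees with a full chromosome.

Assign each inner edge to its cell, each horizontal edge to its left cell, and each vertical edge to its lower cell. Given a chromosome, cut every band immediately to the left of each block's column. This divides the bands into pieces.

Every spin not fixed by the chromosome has all its edges assigned to one piece. The best fitness compatible with the chromosome is therefore the sum of the optima of the pieces. Each optimum depends only on genes from two consecutive bands and two consecutive groups, and these lie within $P+2$ consecutive positions.

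Define the score of a prefix as the sum of the terms whose genes it contains. The remaining terms depend on the prefix only through its last $P+1$ genes. Selection therefore always retains a prefix of an optimal chromosome, which proves correctness.

A window has $2^{O(tm)}$ blocks and boundary conditions. A window or a piece can be optimized by ordinary dynamic programming in time $2^{O(tm)}$. Greedy covering of $N$ elements is within a factor $1+\ln N$ of optimal [13], so $|S_W|=O(tm)\,\kappa(W)$. A gene thus has at most $2^{O(tr)}c^h$ values.

Any $P$ consecutive genes include one from each band, and two further genes contribute a factor $2^{O(tm)}$. Each generation therefore has at most $2^{O(tm+trP)}c^L=2^{O(tL^{2/3})}c^L$ offspring. ∎

## 5 Analysis

It remains to bound $\kappa(W)$ for a single window, with failure probability $e^{-\Omega(h)}$. A union bound then covers all windows. Throughout, $L$ is sufficiently large. Except in Section 5.4, $t=4$.

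### 5.1 A benchmark for the optimal fitness

The Sidon analysis needs a good lower bound on the optimal fitness. We obtain it from a single cell.

**Lemma 3.** *Give a $K_{4,4}$ cell independent uniform $\pm1$ couplings, and give each spin a fixed field $\pm1$. The expected maximum fitness, including the field terms, exceeds $13.351$.*

*Proof.* By gauge symmetry the fields may be taken uniform too. Represent them by edges to a ninth vertex, the *apex*. The signings of the 24 edges fall into $2^{16}$ equally likely gauge classes. The maximum fitness is $24-2\phi$, where $\phi$ is the least number of negative edges in the class.

*Classes with $\phi\le5$.* A set of negative edges is smallest in its class exactly when it contains at most half of every cut. Call such a set *minimal*. The cut around $a$ horizontal and $b$ vertical spins has $5a+5b-2ab$ edges. The nonempty cuts of size at most 10 are therefore:

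- those around one spin, of size 5;
- those around an adjacent pair of spins or around the apex, giving 17 cuts of size 8;
- those around two spins on the same side, of size 10.

So a set of $k\le5$ edges is minimal exactly when it has degree at most 2 at each spin and at most 4 at the apex. For $k=0,1,2$ there are $1,24,276$ such sets. For $k=3,4,5$, inclusion–exclusion gives
$$2024-8\cdot10=1944,\qquad 10626-8(190+5)=9066,$$
$$42504-8(1710+95+1)+16\cdot36-56=28576.$$

Two minimal sets in one class differ by a cut of which each contains half. This cut has size 8, since half of a 10-cut forces degree 3 at a spin. A minimal set cannot contain half of two 8-cuts. They would share three of its edges, and three edges common to two 8-cuts meet at one spin. Each class thus has one or two minimal sets.

The number of minimal sets containing half of an 8-cut is $16\cdot36+70=646$ for $k=4$, and $576\cdot15+70\cdot16=9760$ for $k=5$. Subtracting half of these, the numbers of classes with $\phi=0,\dots,5$ are
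$$1,\ 24,\ 276,\ 1944,\ 8743,\ 23696.$$

*Classes with $\phi\ge7$.* Label the horizontal spins $1,\dots,4$ and the apex 5. Each class has a unique signing in which the four edges $i5$ are positive and every vertical spin has at most two negative edges. In particular, $\phi\le8$.

Let $A_v\subseteq\{1,\dots,5\}$ record the negative edges at vertical spin $v$. View the four sets $A_v$ as the labelled edges of a multigraph, with singletons as loops. After flipping a set $R\subseteq\{1,\dots,5\}$, we can leave $\min(|A_v\triangle R|,\,5-|A_v\triangle R|)$ negative edges at $v$. Taking $|R|=0,1,2$ shows that $\phi\ge7$ requires the following.

1. No $A_v$ is empty, and there is at most one loop.
2. Vertices $1,\dots,4$ have degree at most 2, with loops counted twice.
3. For every pair $R$, the quantity
$$2\,\#\{\text{copies of }R\}+\#\{\text{non-loop edges disjoint from }R\}+\#\{\text{loops in }R\}$$
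is at most 3 if $5\notin R$, and at most 4 if $5\in R$.

Suppose there is no loop. By condition 3, an edge avoiding 5 is not repeated and is disjoint from at most one other edge. Sorting by the degree of vertex 5 leaves these possibilities.

| Degree of 5 | Multigraphs | Labelled count |
|---|---|---|
| 0 | 3 four-cycles | 72 |
| 1 | none | 0 |
| 2 | 12 four-cycles | 288 |
| 3 | 12 triangles with a pendant edge at 5 | 288 |
| 4 | the star, and 12 stars with multiplicities $2,1,1$ | 168 |

Suppose there is a loop at $a\le4$. The other three edges avoid $a$ and, by condition 3, are distinct and cover $\{1,\dots,4\}\setminus\{a\}$. They form the triangle avoiding 5, the star centred at 5, or one of 12 paths.

Suppose there is a loop at 5. The other three edges are distinct, and each is disjoint from at most one other. They form one of 10 triangles, 60 paths, or 4 stars centred at 5.

In total, at most $816+24(4\cdot14+74)=3936$ classes have $\phi\ge7$. If $\phi=8$, there is no loop and vertices $1,\dots,4$ have degree at most 1. Only the 24 labelled stars qualify.

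Summing the numbers of classes with $\phi\le k$ over $k=0,\dots,7$ gives
$$2^{16}\,\mathbb E(8-\phi)\ge1+25+301+2245+10988+34684+61600+65512=175356.$$
Hence $\mathbb E(24-2\phi)\ge8+2\cdot175356/65536>13.351$. ∎

**Lemma 4.** *For Sidon couplings, with probability $1-e^{-\Omega(hw)}$, some assignment has fitness at least $80.105\,hw$ on the edges inside $W$.*

*Proof.* Write $J=6\,\mathrm{sgn}(J)+\nu$. Then $\nu$ is uniform on $\{-1,0,1\}$ and independent of the sign.

Visit the cells row by row. Using only the signs, optimize each cell's inner edges together with its edges to the cells above and to the left. Outside the first row and column, Lemma 3 bounds the conditional expected gain from below. The $\nu$-terms have mean zero given the signs. Since $6\cdot13.351=80.106$, the Azuma–Hoeffding inequality proves the claim. ∎

### 5.2 Behavior on Sidon instances

If an optimal filling breaks many horizontal edges, its columns must be unusually fit to compensate. If it breaks few, a block also fits the neighboring columns well. One weighted statistic detects both situations, and few blocks reach the required value.

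*Proof of Theorem 1(a).* Gauge the horizontal and vertical couplings inside $W$ to be positive. Let $F_b(\xi)$ be the maximum fitness of the inner and vertical edges of column $b$ within $W$, when its horizontal spins equal $\xi$. For an interior column, put
$$T_b(\xi)=F_b(\xi)+\tfrac5{46}\bigl(F_{b-1}(\xi)+F_{b+1}(\xi)\bigr).$$
Let $S$ be the set of blocks $(b,\xi)$ with $T_b(\xi)\ge68.29\,h$.

*The set $S$ is sufficient.* Assume the conclusion of Lemma 4, and that the horizontal couplings inside $W$ sum to at most $24.001\,hw$. Both hold with probability $1-e^{-\Omega(hw)}$.

Take an optimal filling for any boundary condition. Let $x_b$ be its horizontal spins in column $b$, and let $B$ be the total weight of its broken horizontal edges inside $W$. Only $O(h)$ edges leave $W$, so the filling is within $O(h)$ of the best internal fitness. Therefore
$$\sum_bF_b(x_b)-2B\ge56.104\,hw-O(h).\tag{2}$$

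Flipping one entry of $\xi$ changes $F_b(\xi)$ by at most $2\cdot4\cdot7=56$. The Hamming distances between consecutive $x_b$ sum to at most $B/5$. Summing over interior columns and using (2),
$$\begin{aligned}\sum_bT_b(x_b)&\ge\frac{28}{23}\sum_bF_b(x_b)-2\cdot\frac5{46}\cdot56\cdot\frac B5-O(h)\\&=\frac{28}{23}\Bigl(\sum_bF_b(x_b)-2B\Bigr)-O(h)\ \ge\ 68.3\,hw-O(h).\end{aligned}$$
Since $w\to\infty$, some $(b,x_b)$ belongs to $S$.

*The set $S$ is small.* Fix $\xi$ and one vertical wire, and condition on the wire's couplings $K_1,\dots,K_{h-1}$. The fields $z_k$ that $\xi$ exerts on its spins are independent, each a sum of four Sidon variables. By (1), the wire contributes
$$\sum_{k=2}^{h-1}\max(|u_k+z_k|,K_k)+O(1)$$
to $F_b(\xi)$, where $u_k$ depends only on earlier rows and $|u_k|\le K_{k-1}$.

For $\beta>0$, let $g(u,K)=\mathbb E\exp(\beta\max(|u+z|,K))$. This function is even and convex in $u$, so it is nondecreasing in $|u|$. The wire's moment generating function at $\beta$ is therefore at most $O(1)\prod_kg(K_{k-1},K_k)$.

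As a function of the $K_k$, the logarithm of this product has bounded differences. By Jensen's inequality its mean is at most $h\ln\Lambda(\beta)$, where, for independent Sidon variables $J_i$,
$$\Lambda(\beta)=\mathbb E\exp\bigl(\beta\max(|J_1+\dots+J_5|,|J_6|)\bigr).$$
The five signs sum in absolute value to $1,3,5$ with probabilities $\frac{10}{16},\frac5{16},\frac1{16}$. Using the decomposition from Lemma 4,
$$\Lambda(\beta)=\frac{10}{16}\sum_{j=5}^{11}\frac{a_je^{j\beta}}{729}+\frac{5e^{18\beta}+e^{30\beta}}{16}\Bigl(\frac{1+2\cosh\beta}3\Bigr)^5,$$
with $(a_5,\dots,a_{11})=(96,198,282,90,45,15,3)$. Substitution gives
$$\Lambda(0.046)<1.8225<e^{0.6003},\qquad\Lambda(0.005)<1.06117<e^{0.0594}.$$

By the bounded differences inequality, with probability $1-e^{-\Omega(h)}$ over the vertical couplings, every wire of $W$ has moment generating function $O(e^{0.6003h})$ at $0.046$ and $O(e^{0.0594h})$ at $0.005$. This event does not depend on $\xi$.

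The statistic $T_b(\xi)$ involves twelve independent wires, and $0.046\cdot\frac5{46}=0.005$. On the above event, Chernoff's bound gives
$$\mathbb E|S|=O(w)\,16^h\,e^{(4\cdot0.6003+8\cdot0.0594-0.046\cdot68.29)h}=O(w\cdot12.28^h).$$
By Markov's inequality, $\kappa(W)\le12.29^h$ with probability $1-e^{-\Omega(h)}$. Lemma 2 completes the proof. ∎

### 5.3 Behavior on bimodal instances

For $\pm1$ couplings, a test on a single column already excludes most blocks.

*Proof of Theorem 1(b).* Fix a column of $W$, number its rows $0,\dots,h-1$, and gauge its vertical couplings to $+1$. Let $E$ consist of its vertical edges inside $W$ and the inner edges of rows $1,\dots,h-2$.

Let $\eta$ assign the vertical spins of the two end rows, and let $\xi$ assign the horizontal spins of the other rows. Write $F_\eta(\xi)$ for the best fitness on $E$ given these values. Call $\xi$ *$\eta$-stable* if no single flip of $\xi$ raises $F_\eta$ by 4 or more.

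For any boundary condition, choose an optimal filling with the largest fitness on $E$. Its $\xi$ is $\eta$-stable. Otherwise we could make the flip and reoptimize the vertical spins. This gains at least 4 on $E$ and loses at most 4 on horizontal edges, contradicting the choice. Allowing arbitrary horizontal spins in the end rows, we get
$$\kappa(W)\le2^8\sum_\eta\#\{\eta\text{-stable }\xi\}.\tag{3}$$
By symmetry, it suffices to bound the probability that $\xi\equiv+1$ is stable for a fixed $\eta$.

*One wire.* Let $J_{k,1},\dots,J_{k,4}$ be the inner couplings at the wire's spin in row $k$, and let $z_k$ be their sum. By (1), eliminating the spins above and below row $k$ leaves fields $u_k,d_k\in\{\pm1\}$, where
$$u_{k+1}=\mathrm{sgn}(u_k+z_k),\qquad d_{k-1}=\mathrm{sgn}(d_k+z_k),$$
and $u_1,d_{h-2}$ are given by $\eta$. Up to terms not involving row $k$, the wire contributes $|V_k|$, where $V_k=u_k+z_k+d_k$ is even.

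Flipping horizontal spin $i$ in row $k$ raises this contribution by 2 if $i$ belongs to
$$U_k=\{i:J_{k,i}V_k\le0\},$$
and lowers it by 2 otherwise. Stability thus means that, in each row, no index belongs to three or more of the four wires' sets $U_k$.

Define the state $s_k=u_{k+1}d_k$. Since $d_k=s_k\,\mathrm{sgn}(u_k+z_k)$, both $s_{k-1}$ and $U_k$ are determined by $s_k$ and the normalized vector $(u_kJ_{k,i})_i$. The table lists $s_{k-1}$ and the size of $U_k$.

| $u_kz_k$ | 4 | 2 | 0 | −2 | −4 |
|---|---|---|---|---|---|
| number of vectors | 1 | 4 | 6 | 4 | 1 |
| $s_k=+$ | $+,0$ | $+,1$ | $+,2$ | $-,1$ | $-,0$ |
| $s_k=-$ | $+,0$ | $+,1$ | $-,4$ | $-,4$ | $-,0$ |

A prescribed pair $(s_{k-1},s_k)$ is therefore of one of three types.

- Type A, $(+,+)$: each set of size at most 2 arises from one vector.
- Type B, $(+,-)$ or $(-,+)$: each set of size at most 1 arises from one vector.
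- Type C, $(-,-)$: the empty set arises from one vector and the full set from ten.

*One row.* Suppose the four wires have $a,b,c$ pairs of types A, B, C. Let $n_j$ count the choices of $a$ sets of size at most 2 and $b$ sets of size at most 1 that cover no index more than $j$ times. Separating the cases of zero, one and two full sets, the number of stable choices is
$$N(a,b,c)=n_2+10c\,n_1+100\tbinom c2 .$$

When $c=0$, inclusion–exclusion gives $N=11^a5^b-4\alpha+6\gamma$. Here $\alpha$ counts the choices covering one given index at least three times, and $\gamma$ those doing so for two given indices. Three such indices would need nine incidences, which is impossible.

| $(a,b)$ | (4,0) | (3,1) | (2,2) | (1,3) | (0,4) |
|---|---|---|---|---|---|
| $\alpha$ | 2048 | 656 | 200 | 59 | 17 |
| $\gamma$ | 149 | 23 | 2 | 0 | 0 |
| $N$ | 7343 | 4169 | 2237 | 1139 | 557 |

When $c>0$, the same method gives $n_2$, and $n_1$ counts choices of disjoint sets.

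| $(a,b)$ | (3,0) | (2,1) | (1,2) | (0,3) | (2,0) | (1,1) | (0,2) | (1,0) | (0,1) | (0,0) |
|---|---|---|---|---|---|---|---|---|---|---|
| $n_2$ | 1081 | 541 | 259 | 121 | 121 | 55 | 25 | 11 | 5 | 1 |
| $n_1$ | 217 | 163 | 115 | 73 | 63 | 39 | 21 | 11 | 5 | 1 |
| $N$ | 3251 | 2171 | 1409 | 851 | 1481 | 935 | 545 | 641 | 455 | 641 |

*The whole column.* The normalized vectors are independent and uniform, because $u_k$ depends only on earlier rows. The probability of stability together with a prescribed sequence of states is therefore at most the product over rows of $N/2^{16}$.

Sum over all sequences, grouping the states of the four wires by their number of minus signs. This gives the transfer matrix
$$Q_{pq}=\sum_c\binom pc\binom{4-p}{q-c}N(4-p-q+c,\ p+q-2c,\ c),\qquad 0\le p,q\le4,$$
that is,
$$Q=\begin{pmatrix}7343&16676&13422&4556&557\\4169&9962&9930&4784&851\\2237&6620&7674&3572&545\\1139&4784&5358&2276&455\\557&3404&3270&1820&641\end{pmatrix}.$$
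For $v=(100,65,43,29,19)^\top$,
$$Qv=(2538093,\ 1646325,\ 1097925,\ 729903,\ 482529)^\top\le25534\,v.$$
The probability of stability is thus $O((25534/2^{16})^h)$. By (3),
$$\mathbb E\,\kappa(W)=O\bigl((25534/4096)^h\bigr)=O(6.234^h).$$
Markov's inequality gives $\kappa(W)\le6.24^h$ with probability $1-e^{-\Omega(h)}$, and Lemma 2 applies. ∎

### 5.4 Relationship with the cell size

*Proof of Theorem 1(c).* Write $I_J(x,y)=\sum_{i,v}J_{iv}x_iy_v$ for the inner fitness of a cell. At most $4t$ edges leave the cell, each of weight at most 7. In every optimal filling, the cell's assignment therefore belongs to
$$A=\{(x,y):I_J(x,y)\ge\max I_J-56t\}.$$
Let $D$ be the number of distinct $x$ occurring in $A$. Then $\kappa(W)$ is at most a product of $h$ independent copies of $D$, and $0\le\ln D\le t$. By Hoeffding's inequality and Lemma 2, it suffices to prove $\mathbb E\ln D=O(t^{11/12}\log t)$.

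Let $X$ have independent, identically distributed symmetric entries with variance $s^2$ and fourth moment $O(1)$. Let $G$ have independent standard Gaussian entries. Then
$$\mathbb E\max I_X=s\,\mathbb E\max I_G+O(t^{5/4}).\tag{4}$$
To see this, replace the maximum by $\beta^{-1}\ln\sum_{x,y}e^{\beta I_X(x,y)}$, at a cost $O(t/\beta)$. Its fourth derivative in any entry is $O(\beta^3)$. Exchanging the $t^2$ entries one at a time for Gaussians with the same first three moments costs $O(t^2\beta^3)$. Now take $\beta=t^{-1/4}$.

Apply (4) to $J$ and to $J+\varepsilon G$, with $\varepsilon=t^{-1/8}$ and $G$ independent of $J$. Their standard deviations differ by $O(\varepsilon^2)$. Also $\mathbb E\max I_G=O(t^{3/2})$, since this is a maximum of $4^t$ Gaussians of variance $t^2$. So the two expected maxima differ by $O(t^{5/4})$. On the other hand,
$$\max I_{J+\varepsilon G}\ge\max I_J-56t+\varepsilon\max_AI_G .$$
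Hence $\mathbb E\max_AI_G=O(t^{11/8})$.

Put $\delta=t^{-1/12}/2$. Choose a maximal subset of $A$ whose $x$-parts have pairwise Hamming distances in $[\delta t,(1-\delta)t]$, and let $M$ be its size. The corresponding matrices $xy^\top$ have pairwise squared distances at least $4\delta t^2$.

Sudakov's inequality [14] states that $M$ centred jointly Gaussian variables at pairwise $L^2$-distance at least $d$ have expected maximum $\Omega(d\sqrt{\ln M})$. Applied conditionally on $J$, it gives $\mathbb E\sqrt{\ln M}=O(t^{3/8}\delta^{-1/2})$. Since $\ln M\le t$, we obtain $\mathbb E\ln M=O(t^{11/12})$.

By maximality, every $x$ occurring in $A$ is within distance $\delta t$ of a chosen vector or its negative. Thus $D\le2M(e/\delta)^{\delta t}$, which proves the required bound. ∎

### 5.5 Comparison with hybrid EAs

The six EAs of [2] apply mutation and then a single-spin local search that makes at most five worsening moves. We take mutation to flip each bit independently at a fixed rate $p\in(0,\frac12]$. Under this reading, they need exponentially many steps in $L^2$.

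**Proposition 5.** *For either coupling set and $t=4$, the following holds with probability $1-e^{-\Omega(L^2)}$ over the instance. Whatever selection and recombination are used, each call to the local search reaches a ground state with probability $e^{-\Omega(L^2)}$.*

*Proof.* A *cross* is a cell together with its four neighbors. Among $\Omega(L^2)$ disjoint crosses, each has all its 96 couplings positive with probability $2^{-96}$. With the stated probability, $\Omega(L^2)$ of them do.

Call such a cross a *trap* if its central spins are $-1$ and its other spins are $+1$. Each spin of a trap has four unbroken inner edges, which outweigh its two other edges. The first flip inside a trap is therefore a worsening move. A configuration containing a trap is not a ground state, since flipping the central cell improves it.

After mutation or uniform initialization, each of these crosses is a trap independently with probability at least $p^{40}$. Except with probability $e^{-\Omega(L^2)}$ there are at least six traps, and then one survives the local search. ∎

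## 6 Conclusions

Learning building blocks from the couplings gives an evolutionary method that solves every Chimera instance exactly. On random instances it lowers the proved base of the running time from 16 to 12.3 for Sidon couplings, and to 6.25 for bimodal couplings. Asymptotically, problem structure thus gives a large advantage that did not appear in the experiments of [2].

The running times are asymptotic and concern independent couplings. The instances of [2] were further selected for properties such as a unique ground state. Correctness covers those instances, but we make no claim about speed on them or at hardware sizes, and we report no experiments. Whether typical instances with $t=4$ can be solved in time $2^{o(L)}$ remains open.
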